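\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ov}{\overline}
\newcommand{\na}{\nabla}
\newcommand{\pl}{\partial}
\begin{document}

\begin{center}
{\Large \bf A SHORT PROOF OF CONVERGENCE FOR THE

K\"AHLER-RICCI FLOW WITH NONNEGATIVE

BISECTIONAL CURVATURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Phong, Song, Sturm and Weinkove: if the bisectional curvature is positive and the K-energy is bounded below, then the K\"ahler-Ricci flow converges exponentially to a K\"ahler-Einstein metric. The proof needs only nonnegative bisectional curvature. One pointwise inequality replaces the curvature pinching and the eigenvalue estimates.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a Fano manifold of complex dimension $n$, and $g_0$ is a K\"ahler metric whose K\"ahler form lies in $\pi c_1(X)$. The K\"ahler-Ricci flow
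\begin{equation} \label{krf}
\frac{\pl}{\pl t} g_{\bar k j} = g_{\bar k j} - R_{\bar k j}, \qquad g(0)=g_0,
\end{equation}
has a solution for all $t\ge 0$ \cite{Ca}. When $g_0$ has positive bisectional curvature, $X$ is ${\bf P}^n$ by the theorem of Mori \cite{Mr} and Siu-Yau \cite{SY}, and the flow converges by the work of Chen-Tian \cite{CT}. We are concerned with proofs of convergence which do not presuppose a K\"ahler-Einstein metric.

Hamilton \cite{H2} treated the case $n=1$. In higher dimensions, Chen \cite{C} and Phong-Song-Sturm-Weinkove \cite{PSSW1} obtained convergence under the following stability condition:

\quad (A) \ The Mabuchi K-energy has a lower bound on the class $\pi c_1(X)$.

Cao-Zhu \cite{CZ} later weakened (A) to the vanishing of the Futaki invariant. Chen-Sun-Tian \cite{CST} dispensed with it by reproving the Frankel conjecture, using soliton limits, Morse theory and the Kobayashi-Ochiai theorem. We keep (A), and give a simpler proof of the main result of \cite{PSSW1}, in the following form.

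\begin{theorem} \label{main}
If $g_0$ has nonnegative bisectional curvature and (A) holds, then the solution of (\ref{krf}) converges in $C^\infty$, at an exponential rate, to a K\"ahler-Einstein metric.
\end{theorem}

Theorem 1 of \cite{PSSW1} is this statement with the further hypothesis that the bisectional curvature is positive at some point. The case without that hypothesis can also be deduced from Mok's uniformization theorem \cite{Mk} and the convergence theorem of Perelman and Tian-Zhu \cite{TZ}. Our contribution is the proof, which uses neither.

The main tool is a pointwise inequality. For a tensor $\zeta\in T^{1,0}\otimes T^{1,0}$, set
\begin{equation}
Q(\zeta)=R_{\bar j i\bar l k}\,\ov{\zeta^{jl}}\zeta^{ik}, \qquad
P(\zeta)=R_{\bar j i}\,g_{\bar l k}\,\ov{\zeta^{jl}}\zeta^{ik}.
\end{equation}

\begin{theorem} \label{alg}
At a point where a K\"ahler metric has nonnegative bisectional curvature, every symmetric $\zeta$ satisfies
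\begin{equation} \label{algineq}
Q(\zeta)+P(\zeta)\ \ge\ \frac{2}{n}\,P(\zeta).
\end{equation}
\end{theorem}

The averaging argument of Demailly-Skoda \cite{DS} gives $Q+P\ge 0$. We use their method with a different average, which takes advantage of the K\"ahler symmetries. For $n\le 2$ the inequality amounts to Lemma 9 of \cite{PSSW1}. We know of no earlier statement of it for $n\ge 3$.

Let us compare with the earlier proofs. Each of \cite{C, PSSW1, CZ, CST} establishes a strictly positive lower bound for the bisectional curvature, uniform in time, by a tensor maximum principle. Chen then identifies $X$ with ${\bf P}^n$ and applies \cite{CT}. In \cite{PSSW1, CZ} the curvature bound is converted into a spectral gap for $\bar\pl^\dagger\bar\pl$ on vector fields. The kernel of this operator is handled by the Futaki invariant, and one concludes with a convergence criterion of the type proved in \cite{PS, PSSW2}; see \cite{MS, Z} for refinements of that criterion.

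None of these steps appears below. By Theorem \ref{alg}, a lower bound on the Ricci curvature is all the strict positivity that is needed. We then estimate $\bar\na\bar\na u$, where $u$ is the Ricci potential, before estimating $\na u$. The $L^2$ norm of this tensor decays directly, and there is no kernel to deal with. The idea of following this tensor is Hamilton's \cite{H2}, who showed by the maximum principle that it decays when $n=1$. Its evolution equation in higher dimensions is among those computed in \cite{PS}, Section 2. The only substantial results that we quote are the theorem of Bando and Mok and the general estimates of Perelman and Shi. They are stated in Section 4, and all of them are also used in \cite{PSSW1}.

Section 2 proves Theorem \ref{alg} and an integral form of it. Section 3 derives two identities along the flow, and Section 4 proves Theorem \ref{main}.

\section{Lower bounds for the curvature term}

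We write $\omega=\frac{\sqrt{-1}}{2}g_{\bar k j}dz^j\wedge d\bar z^k$ and $\Delta=g^{j\bar k}\na_j\na_{\bar k}$. Pointwise formulas are written in a unitary frame. The curvature convention is
\begin{equation} \label{comm}
(\na_j\na_{\bar l}-\na_{\bar l}\na_j)V^k=R_{\bar l j\bar k p}V^p,
\end{equation}
and nonnegative bisectional curvature means that $R_{\bar j i\bar l k}\ov{v^j}v^i\ov{w^l}w^k\ge 0$ for all $v,w\in T^{1,0}$.

{\it Proof of Theorem \ref{alg}:} If $n=1$ then $Q=P$, so let $n\ge 2$. By the Takagi factorization of a complex symmetric matrix, we may choose the unitary frame so that $\zeta$ is diagonal, with entries $\lambda_a\ge 0$. Then
\[
Q=\sum_{a,b}\lambda_a\lambda_b R_{\bar b a\bar b a},\qquad
P=\sum_{a,b}\lambda_a^2 R_{\bar a a\bar b b}.
\]
Put $S=\sum_{a,b}\lambda_a\lambda_bR_{\bar a a\bar b b}$. The numbers $R_{\bar a a\bar b b}$ are nonnegative and symmetric in $a,b$, so $S\le P$.

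Let $x,y\in{\bf R}^n$ be the first two columns of a matrix in $O(n)$, and let $z=x+\sqrt{-1}\,y$. Thus $\sum z_a^2=0$ and $\sum|z_a|^2=2$. Denote by $E$ the average over $O(n)$. The tensor $E(z_a\bar z_b\bar z_c z_d)$ is $O(n)$-invariant, so it is a linear combination of the three products of Kronecker symbols. Since it is symmetric in $b,c$,
\[
E(z_a\bar z_b\bar z_c z_d)=\alpha\,(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd})+\beta\,\delta_{ad}\delta_{bc}.
\]
Contracting $a$ with $d$ gives $2\alpha+n\beta=0$. Contracting $a$ with $b$ and $c$ with $d$ then gives $(n^2+n-2)\alpha=4$, so $\alpha>0$.

Now average the bisectional curvature of the vectors $v^a=\sqrt{\lambda_a}\,z_a$ and $w^a=\sqrt{\lambda_a}\,\bar z_a$. Using $R_{\bar b a\bar a b}=R_{\bar a a\bar b b}$, we find
\[
0\le \sum_{a,b,c,d}\sqrt{\lambda_a\lambda_b\lambda_c\lambda_d}\;R_{\bar b a\bar d c}\,E(z_a\bar z_b\bar z_c z_d)
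=\alpha\Big(S+Q-\frac2n S\Big).
\]
As $n\ge 2$ and $S\le P$, it follows that $Q+(1-\frac2n)P\ge 0$. Q.E.D.

{\bf Remark} \ The constant in (\ref{algineq}) is sharp. The complex quadric has nonnegative bisectional curvature, and in a suitable frame and scale its curvature tensor is $R_{\bar j i\bar l k}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}$ (compare \cite{CV}). For $\zeta^{ik}=\delta_{ik}$ we get $P=n^2$ and $Q=2n-n^2$.

The sum $Q+P$ is the curvature term of the Bochner-Kodaira formula used in Lemma 2 of \cite{PSSW1}. We need this formula only for Hessians.

\begin{lemma} \label{bochner}
Let $g$ have nonnegative bisectional curvature and let $u$ be a smooth function on $X$. Set
\begin{equation} \label{VBW}
V^k=g^{k\bar l}\pl_{\bar l}u,\qquad B^{jk}=g^{j\bar l}\na_{\bar l}V^k,\qquad W^k=\na_jB^{jk}.
\end{equation}
Then
\[
\int_X|W|^2\omega^n\ \ge\ \frac2n\int_XP(B)\,\omega^n .
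\]
\end{lemma}

{\it Proof of Lemma \ref{bochner}:} By (\ref{comm}),
\[
\na_{\bar l}W^k=\na_j\na_{\bar l}B^{jk}-R_{\bar l p}B^{pk}-R_{\bar l j\bar k p}B^{jp}.
\]
Integrating by parts twice,
\[
\int_X|W|^2\omega^n=-\int_X\na_{\bar l}W^k\,\ov{B^{lk}}\,\omega^n
=\int_X\Big(\na_{\bar l}B^{jk}\,\ov{\na_{\bar j}B^{lk}}+P(B)+Q(B)\Big)\omega^n.
\]
Since $\na_{\bar l}B^{jk}=\na_{\bar l}\na_{\bar j}V^k$ is symmetric in $j,l$, the first term on the right is $|\bar\na B|^2\ge 0$. The tensor $B^{jk}=\na_{\bar j}\na_{\bar k}u$ is symmetric, so Theorem \ref{alg} applies to the other two. Q.E.D.

\section{The gradient of the Ricci potential}

Let $g(t)$ solve (\ref{krf}). The Ricci potential is the real function $u$ determined by
\[
h_{\bar k j}:=g_{\bar k j}-R_{\bar k j}=\pl_j\pl_{\bar k}u,\qquad \int_Xe^{-u}\omega^n=\int_X\omega^n.
\]
Thus $\dot g=h$, $\Delta u=n-R$ and $\pl_t\,\omega^n=\Delta u\,\omega^n$, and the volume of $X$ is constant. Since $\dot R_{\bar kj}=-\pl_j\pl_{\bar k}\Delta u$, the function $\dot u-\Delta u-u$ depends on $t$ alone. Define $V,B,W$ from $u$ by (\ref{VBW}), and put
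\[
Y(t)=\int_X|V|^2\omega^n,\qquad Z(t)=\int_X|B|^2\omega^n .
\]
The first identity below is a formula of \cite{PS} after one more integration by parts. This step places a factor of $B$ in the cubic term, which will be essential.

\begin{lemma} \label{evol}
Along the K\"ahler-Ricci flow,
\begin{align}
\dot Y&=-2Z-\int_XV^jV^k\,\ov{B^{jk}}\,\omega^n, \label{dotY}\\
\dot Z&=-2\int_X|W|^2\omega^n+\int_X|B|^2\Delta u\,\omega^n. \label{dotZ}
\end{align}
\end{lemma}

{\it Proof of Lemma \ref{evol}:} We have $\na_jV^k=h_{\bar kj}$ and $\Delta u=\na_jV^j$. By (\ref{comm}), $\na_{\bar k}\Delta u=W^k-R_{\bar kp}V^p$. Hence
\[
\dot V^k=\na_{\bar k}(\Delta u+u)-h_{\bar kp}V^p=W^k .
\]
In other words, $V$ solves the heat equation $\dot V=-\bar\pl^\dagger\bar\pl V$. Since $\int_XW^k\ov{V^k}\omega^n=-Z$, we obtain
\[
\dot Y=-2Z+\int_X\big(h_{\bar kj}V^j\ov{V^k}+|V|^2\Delta u\big)\,\omega^n .
\]
Now (\ref{dotY}) follows from
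\[
\int_X|V|^2\Delta u\,\omega^n=-\int_XV^j\na_j|V|^2\,\omega^n
=-\int_X\big(h_{\bar kj}V^j\ov{V^k}+V^jV^k\ov{B^{jk}}\big)\,\omega^n .
\]
For (\ref{dotZ}), the symmetry of $B$ gives $|B|^2=\pl_{\bar j}V^k\,\ov{\pl_{\bar k}V^j}$ in any holomorphic coordinates. No metric occurs in this contraction. Therefore $\pl_t|B|^2=2\,{\rm Re}\,(\na_{\bar j}W^k\,\ov{B^{jk}})$, whose integral is $-2\int_X|W|^2\omega^n$. The last term of (\ref{dotZ}) comes from the volume form. Q.E.D.

\section{Proof of Theorem 1}

From now on $g_0$ has nonnegative bisectional curvature. Constants are independent of $t$, and $D$ is the Levi-Civita connection of $g(t)$. We quote the following facts.

\begin{enumerate}
\item[(i)] (Bando \cite{B}, Mok \cite{Mk}) The metric $g(t)$ has nonnegative bisectional curvature for every $t\ge0$.
\item[(ii)] (Perelman; see \cite{ST}) For any solution of (\ref{krf}) in $\pi c_1(X)$ there are $C,\kappa>0$ such that $|\na u|+|R|\le C$, and every geodesic ball of radius $r\le1$ has volume at least $\kappa r^{2n}$.
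\item[(iii)] (Shi \cite{Sh}) If the curvature tensor is uniformly bounded along (\ref{krf}), then so is each of its covariant derivatives.
\end{enumerate}

By (i), the bisectional curvatures of unit vectors lie between $0$ and $R$. So (ii) and polarization bound the full curvature tensor, and by (iii),
\begin{equation} \label{Mk}
M_k(t):=\sup_X|D^kh|\le C_k,\qquad k=0,1,2,\ldots
\end{equation}
The next lemma is standard interpolation. It is a quantitative version of the argument in Lemma 4 of \cite{PSSW1}.

\begin{lemma} \label{interp}
For every $k\ge0$ there is a constant $C_k'$ with $M_k\le C_k'\,Y^{1/(8n+8)}$.
\end{lemma}

{\it Proof of Lemma \ref{interp}:} Let $L>0$ be a uniform bound for $M_0$ and $M_1$. Then $|h|\ge M_0/2$ on the ball of radius $M_0/2L$ about a maximum point of $|h|$. By (ii) and (\ref{Mk}),
\[
c\,M_0^{2n+2}\le\int_X|h|^2\omega^n=-\int_XV^k\,\ov{\na_{\bar j}h_{\bar kj}}\,\omega^n\le C\,Y^{1/2}
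\]
for some $c>0$. For $k\ge1$, Taylor's formula for $D^{k-1}h$ along unit speed geodesics gives $sM_k\le C(M_{k-1}+s^2M_{k+1})$ for all $s>0$. Hence $M_k^2\le\Lambda M_{k-1}M_{k+1}$, where $\Lambda\ge 1$ depends only on $n$. This says that the sequence $\Lambda^{k^2/2}M_k$ is logarithmically convex. So for all $k\ge 0$ we have $M_k^2\le\Lambda^{k^2}M_0M_{2k}$, and the lemma follows from (\ref{Mk}) and the bound on $M_0$. Q.E.D.

{\it Proof of Theorem \ref{main}:} Since $|V|=|\na u|$ is bounded, (\ref{dotY}) gives
\begin{equation} \label{YZ}
|\dot Y+2Z|\le C\,Y^{1/2}Z^{1/2}.
\end{equation}
We first show, as in \cite{PS}, that $Y\to0$. Along the flow, the K-energy has derivative
\[
-\frac{1}{\int_X\omega^n}\int_Xu\,(R-n)\,\omega^n=-\frac{Y}{\int_X\omega^n},
\]
so (A) implies $\int_0^\infty Y\,dt<\infty$. By (\ref{YZ}) we have $\dot Y\le CY$, and therefore $Y(t)\le e^C\int_{t-1}^tY(s)\,ds\to0$.

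By Lemma \ref{interp}, $h\to0$ uniformly. Thus for large $t$ we have $R_{\bar kj}\ge\frac34g_{\bar kj}$ and $\Delta u\le\frac1n$. For such $t$, Lemma \ref{bochner} and (\ref{dotZ}) yield
\[
\dot Z\le-\frac4n\int_XP(B)\,\omega^n+\frac1nZ\le-\frac2nZ .
\]
Hence $Z\le Ce^{-2t/n}$. Since $Y$ is bounded, (\ref{YZ}) now gives $|\dot Y|\le Ce^{-t/n}$. Integrating from $t$ to $\infty$ and using $Y\to0$, we get $Y\le Ce^{-t/n}$. Applying Lemma \ref{interp} once more,
\begin{equation} \label{decay}
\sup_X|D^k\dot g|\le C_k''\,e^{-\delta t}\quad\textrm{for all }k\ge 0,\qquad \delta=\frac{1}{8n(n+1)} .
\end{equation}

It remains to pass to a fixed background metric, which is routine (compare \cite{H1}). By (\ref{decay}) with $k=0$, the metrics $g(t)$ are uniformly equivalent to $g_0$. Let $\hat D$ be the connection of $g_0$, so that $D-\hat D$ is a linear combination of contractions of $g^{-1}\otimes\hat Dg$. Let $k\ge1$, and suppose that $\hat D^jg$ is bounded for $j<k$. When $\hat D^k\dot g$ is expressed through $\dot g,D\dot g,\ldots,D^k\dot g$, the coefficients involve at most $k$ derivatives of $g$, and $\hat D^kg$ enters linearly. So (\ref{decay}) gives
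\[
|\pl_t\hat D^kg|\le Ce^{-\delta t}\big(1+|\hat D^kg|\big).
\]
By Gronwall's inequality $\hat D^kg$ is bounded, and then $|\pl_t\hat D^kg|\le Ce^{-\delta t}$. By induction this holds for every $k$. Therefore $g(t)$ converges in every $C^k$ norm, at the rate $e^{-\delta t}$, to a K\"ahler metric. The limit is K\"ahler-Einstein because $h\to0$. Q.E.D.

\end{document}
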